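\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Ef}{\mathcal E}
\newcommand{\Bi}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\HZ}{H\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dcodim}{dcodim}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator*{\colim}{colim}
\numberwithin{equation}{section}

\begin{document}

\title{Differential Codimension and the Slice Filtration}
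\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, over any quasi-compact quasi-separated base, exactly which open immersions of smooth schemes are inverted by the orthogonal components of the slice filtration. From this we compute the optimal shift between the birational and slice filtrations over a Noetherian base. Over a regular base of finite dimension, we prove that there is no shift for spectra built from smooth projective schemes. All results hold with integral coefficients.
\end{abstract}

\maketitle

\section{Definitions and Notation}

The central statement of this paper is theorem \ref{thm.exact}. Let $U\subseteq Y$ be an open immersion of smooth schemes over a quasi-compact quasi-separated base $X$. Then the cofibre $Y/U$ is $q$-effective \emph{if and only if}
\[
\dim_zY_x-\dim_{\kappa(z)}\Omega_{\kappa(z)/\kappa(x)}\geq q
\]
for every point $z\in Y\sm U$, where $x$ is the image of $z$ in $X$. We call the left hand side the differential codimension of $z$. Over a perfect field it is the usual codimension, and in that case Pelaez \cite{Pe} identified the orthogonal components of the slice filtration with birational motivic stable homotopy categories. With differential codimension his equivalence holds over every base, and no further open immersion can be inverted (theorem \ref{thm.equivalence}). With the usual codimension it holds up to a shift, whose optimal value we compute (theorem \ref{thm.shift}). Our second main result is that over a regular base, in particular over any field, the shift vanishes on the thick subcategory generated by smooth projective schemes (theorem \ref{thm.projective}). Along the way we find that the zero slice is a birational invariant of smooth projective varieties over every field (theorem \ref{thm.invariance}).

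The link between slices and birational invariants goes back to Kahn and Sujatha \cite{KS}. For $S^1$-spectra over a perfect field the comparison is proved in \cite[\S3]{BE} and \cite[\S3.1]{Ma}. Maity leaves the case of an arbitrary field open there, and corollary \ref{cor.unstable} settles it. Over a field of characteristic $p$, the comparison with $p$ inverted follows from Pelaez's theorem and the work of Elmanto and Khan \cite{EK}. Over a general base, filtrations defined by dimension were studied by Bondarko and D\'eglise \cite{BD}, and the divergence of the birational and slice towers is noted in \cite{Ma2}. The degree of imperfection, which enters our shift, plays a similar role in Rosengarten's rigidity theorem for algebraic groups \cite{Rg}.

Throughout, $X$ is a nonempty quasi-compact quasi-separated scheme, and $Sm_X$ is the category of smooth separated $X$-schemes of finite presentation. We write $\SH=\SH(X)$ for the stable motivic $\infty$-category, $\one$ for its unit, and $[-,-]$ for morphisms in its homotopy category. We put $T=S^1\wedge\Gm$ and omit $\Sigma^\infty_T$ from the notation. The cofibre of an open immersion $U\to Y$ in $Sm_X$ is written $Y/U$.

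Let $\Ef^q=\Sigma^q_T\SH^{\mathit{eff}}$ be the localizing subcategory generated by the $T^m\wedge W_+$ with $m\geq q$ and $W\in Sm_X$. Its objects are called \emph{$q$-effective}; this property is preserved by base change. The objects of its right orthogonal $\SH^\perp(q)$ are called \emph{$q$-orthogonal}. The localization onto $\SH^\perp(q)$ is written $s_{<q}$. It has kernel $\Ef^q$, and it commutes with colimits because the generators are compact. The slice $s_q$ is the fibre of $s_{<q+1}\to s_{<q}$.

\begin{defi}[{see \cite[Defs. 2.4, 2.9]{Pe}}]\label{def.birational}
Suppose given classes $C_r$, $r\geq0$, of open immersions in $Sm_X$. For $n\in\mathbb Z$, let $\SH(C_n)$ be the quotient of $\SH$ by the localizing subcategory generated by the $T^m\wedge Y/U$ with $(U\to Y)\in C_r$ and $m\geq n-r$. We use the following classes.
\begin{enumerate}
\item $WB_r$: the set $Y\sm U$ underlies a closed subscheme which is smooth over $X$, of relative codimension at least $r+1$.
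\item $B_r$, for Noetherian $X$: the number $\codim_Y(Y\sm U)=\inf_{z\notin U}\dim\cO_{Y,z}$ is at least $r+1$.
\end{enumerate}
\end{defi}

In \cite{Pe} the scheme $Y$ is also taken irreducible and $Y\sm U$ reduced. This makes no difference if $X$ is normal. We drop these conditions so that $\Gm\times W\to\A^1\times W$ lies in $WB_0$ for every smooth $W$, as is used in \cite[Lemma 3.4]{Pe}.

For Noetherian $X$, let $\Bi^q=\Bi^q(X)$ be the kernel of $\SH\to\SH(B_{q-1})$. These subcategories form the \emph{birational filtration}. The immersions just mentioned show that $\Ef^q\subseteq\Bi^q$. Hence $\Bi^q$ is generated by all the $T^m\wedge Y/U$ with $m+\codim_Y(Y\sm U)\geq q$, codimension zero included. We have $\Bi^{q+1}=T\wedge\Bi^q$ and $\Ef^0\wedge\Bi^q\subseteq\Bi^q$.

\begin{thm}[{Pelaez \cite[Thm. 3.6]{Pe}}]
If $X$ is Noetherian, separated and of finite dimension, then $\SH(WB_n)\simeq\SH^\perp(n+1)$ as localizations of $\SH$. If $X$ is the spectrum of a perfect field, then also $\SH(B_n)\simeq\SH^\perp(n+1)$.
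\end{thm}

We need two invariants of fields. Let $F/k$ be a finitely generated extension. In characteristic $p>0$, write $\Omega_k=\Omega_{k/\mathbb F_p}$ and set
\[
e(k)=\dim_k\Omega_k,\qquad \Upsilon_{F/k}=\ker(F\otimes_k\Omega_k\to\Omega_F),\qquad\gamma(F/k)=\dim_F\Upsilon_{F/k}.
\]
Thus $e(k)$ is the degree of imperfection, possibly infinite, and $\gamma(F/k)\leq e(k)$. In characteristic zero we set $e(k)=\gamma(F/k)=0$. The extension is separable exactly when $\gamma(F/k)=0$, and Cartier's equality \cite[\S26]{Mat} reads
\begin{equation}\label{eq.cartier}
\dim_F\Omega_{F/k}=\trdeg(F/k)+\gamma(F/k).
\end{equation}

\begin{thm}\label{thm.tools}
\begin{enumerate}
\item\label{tool.bkg} \textup{(Bloch--Kato--Gabber \cite[Thm. 2.1]{BK})} For a field $F$ of characteristic $p>0$, the map $d\log:K^M_n(F)/p\to\Omega^n_F$ is injective.
\item\label{tool.ek} \textup{(Elmanto--Khan \cite{EK})} For a field $k$ of characteristic $p>0$, base change to the perfect closure is an equivalence on $\SH(-)[1/p]$.
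\item\label{tool.bh} \textup{(Bachmann--Hoyois \cite[Prop. B.3]{BH})} If $X$ is Noetherian of finite dimension, then $K\in\SH(X)$ is $q$-effective if and only if its pullback $K_x$ to every residue field is $q$-effective.
\end{enumerate}
\end{thm}

\section{Differential Codimension and Birational Cohomology Theories}

This section introduces the differential codimension and shows that it is a lower bound for the effectivity of a cofibre. The argument uses only Zariski descent, so it also applies to motivic spaces.

\begin{defi}
Let $Y\in Sm_X$, and let $z\in Y$ lie over $x\in X$. Put
\[
\delta(z)=\dim_zY_x-\dim_{\kappa(z)}\Omega_{\kappa(z)/\kappa(x)},
\]
where $\dim_zY_x$ is the relative dimension of $Y$ at $z$. The \emph{differential codimension} of a subset $Z\subseteq Y$ is $\dcodim_YZ=\inf_{z\in Z}\delta(z)$. Let $DB_r$ be the class of open immersions $U\to Y$ in $Sm_X$ with $\dcodim_Y(Y\sm U)\geq r+1$.
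\end{defi}

The infimum runs over all points of $Z$, not only the generic ones.

\begin{lem}\label{lem.delta}
Let $z\in Y$ lie over $x$, and let $q\geq0$.
\begin{enumerate}
\item $\delta(z)\geq q$ if and only if $z$ lies on a locally closed subscheme $W\subseteq Y$ which is smooth over $X$ and of relative codimension $q$. In particular $\delta(z)\geq0$ and $WB_r\subseteq DB_r$.
\item $\delta(z)=\dim\cO_{Y_x,z}-\gamma(\kappa(z)/\kappa(x))$. If $X$ is Noetherian, then
\begin{equation}\label{eq.defect}
\dim\cO_{Y,z}-\delta(z)=\dim\cO_{X,x}+\gamma(\kappa(z)/\kappa(x)).
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
(1) The number $\delta(z)$ is the rank of the first map in the exact sequence
\[
\mathfrak m_z/\mathfrak m_z^2\to\Omega_{Y/X}\otimes\kappa(z)\to\Omega_{\kappa(z)/\kappa(x)}\to0.
\]
If $\delta(z)\geq q$, choose $f_1,\dots,f_q\in\mathfrak m_z$ with independent images. By the Jacobian criterion, their zero scheme is smooth of relative codimension $q$ near $z$. Conversely, if $z\in W$ then $\Omega_{W/X}\otimes\kappa(z)$ surjects onto $\Omega_{\kappa(z)/\kappa(x)}$.

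(2) Combine \eqref{eq.cartier} with $\dim_zY_x=\dim\cO_{Y_x,z}+\trdeg(\kappa(z)/\kappa(x))$ and with the dimension formula for flat morphisms.
\end{proof}

\begin{prop}\label{prop.saturation}
Let $n\geq0$, and let $\Phi$ be a functor from $Sm_X$ to an $\infty$-category. Assume that $\Phi$ takes the square associated with a cover by two open subschemes to a pushout. If $\Phi$ inverts $WB_n$, then it inverts $DB_n$.
\end{prop}
\begin{proof}
Let $U\to Y$ be in $DB_n$, with complement $Z$. Suppose first that $Z\subseteq W\subseteq V$, where $V$ is a quasi-compact open of $Y$ and $W$ is a smooth closed subscheme of $V$ of relative codimension $n+1$. In the sequence
\[
V\sm W\to V\cap U\to V
\]
both the first map and the composite belong to $WB_n$. So $\Phi$ inverts the second map. Since $Y=U\cup V$, it inverts $U\to Y$.

In general, lemma \ref{lem.delta} shows that $Z$ is covered by such subschemes $W$. They are constructible, and $Z$ is compact in the constructible topology. So finitely many $W_i\subseteq V_i$ suffice. Let $(O_a)_{a\in J}$ be the finite family formed by the quasi-compact opens $V_i$ and $V_i\sm W_i$. List the subsets $J_1,\dots,J_l$ of $J$ in order of non-increasing cardinality, and define
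\[
U_0=U,\qquad U_j=U_{j-1}\cup\bigcap_{a\in J_j}O_a.
\]
As $J_l$ is empty, $U_l=Y$. A point of $U_j\sm U_{j-1}$ lies in $O_a$ exactly when $a\in J_j$. Hence $U_j\sm U_{j-1}$, being a subset of $Z$, is contained in a single $W_i$. The first case now applies to each immersion $U_{j-1}\to U_j$.
\end{proof}

\begin{cor}\label{cor.sufficient}
If $\dcodim_Y(Y\sm U)\geq q$, then $Y/U$ is $q$-effective.
\end{cor}
\begin{proof}
We may assume $q\geq1$. By homotopy purity \cite[\S3, Thm. 2.23]{MV}, which extends to our bases by Noetherian approximation, the cofibre of a map in $WB_{q-1}$ is the Thom space of a vector bundle of rank at least $q$. A finite trivializing cover shows that it is $q$-effective, as in \cite[Lemma 3.3]{Pe}. Now apply proposition \ref{prop.saturation} to $\Phi(Y)=s_{<q}(Y_+)$.
\end{proof}

\section{A Characterization of the Effective Cofibres}

Here we prove the converse of corollary \ref{cor.sufficient} and deduce the comparison theorems. For the converse we need an orthogonal spectrum which detects a given inseparable point. We obtain it from the annihilator of some constant symbols in Milnor $K$-theory.

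Recall that a cycle module $A$ over a field $k$, in the sense of Rost \cite{Ro}, assigns a graded $K^M_*(F)$-module $A_*(F)$ to every finitely generated extension $F/k$, separable or not. It comes with restrictions, norms, and residues for geometric valuations over $k$. The basic examples are $K^M_*$ and $K^M_*/p$. For $Y\in Sm_k$ there is a complex
\begin{equation}\label{eq.rost}
\bigoplus_{y\in Y^{(0)}}A_n(\kappa(y))\to\bigoplus_{y\in Y^{(1)}}A_{n-1}(\kappa(y))\to\bigoplus_{y\in Y^{(2)}}A_{n-2}(\kappa(y))\to\cdots.
\end{equation}
Its zeroth cohomology defines a sheaf $\cA_n$ on $Sm_k$ \cite[\S12]{Ro}. On local rings of $Y$ the complex is exact in positive degrees \cite[Thm. 6.1]{Ro}, and its cohomology is homotopy invariant \cite[Prop. 8.6]{Ro}. These results do not require $k$ to be perfect. The next construction is standard; see \cite{De} for perfect fields.

\begin{lem}\label{lem.spectrum}
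There is a spectrum $HA\in\SH(k)$ such that for $Y\in Sm_k$, $Z\subseteq Y$ closed and $i,n\in\mathbb Z$,
\[
[Y/(Y\sm Z),S^i\wedge\Gm^{\wedge n}\wedge HA]=H^i_Z(Y,\cA_n).
\]
This Nisnevich cohomology group is computed by the subcomplex of \eqref{eq.rost} indexed by the points of $Z$.
\end{lem}
\begin{proof}
On the small Nisnevich site of $Y$, the terms of \eqref{eq.rost} are sums of direct images from spectra of fields. So \eqref{eq.rost} is an acyclic resolution of $\cA_n$. This proves the last assertion, and shows that $\cA_n$ is strictly $\A^1$-invariant. Let $t$ be the coordinate of $\Gm$. Multiplication by $\{t\}$ splits the residue map in the localization sequence for $Y\times0\subseteq Y\times\A^1$, so
\[
H^i(Y\times\Gm,\cA_{n+1})=H^i(Y,\cA_{n+1})\oplus\{t\}\cdot H^i(Y,\cA_n).
\]
Therefore multiplication by units makes the Eilenberg--MacLane $S^1$-spectra of the $\cA_n$ into a $\Gm$-$\Omega$-spectrum. This is $HA$.
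\end{proof}

\begin{prop}\label{prop.module}
Let $F_0/k$ be a finitely generated extension, and let $r=\gamma(F_0/k)$. There is a cycle module $A$ over $k$, zero in negative degrees, such that $A_0(F_0)\neq0$ and
\begin{equation}\label{eq.vanishing}
A_n(F)=0\quad\text{whenever}\quad n+\gamma(F/k)<r.
\end{equation}
\end{prop}
\begin{proof}
If $r=0$, take $A=K^M_*$. Otherwise $k$ has characteristic $p>0$. Choose $a_1,\dots,a_m\in k^\times$ such that the $da_i$ are linearly independent in $\Omega_k$ and their $F_0$-span contains $\Upsilon_{F_0/k}$. Let $V_F\subseteq\Omega_F$ be the $F$-span of the $da_i$. Then
\[
\dim V_F\geq m-\gamma(F/k),\qquad\dim V_{F_0}=m-r.
\]
Put $j=m-r+1$ and define
\[
A_n(F)=\bigl\{\alpha\in K^M_n(F)/p\ \bigm|\ \alpha\cdot\{a_{i_1},\dots,a_{i_j}\}=0\text{ for all }i_1<\dots<i_j\bigr\}.
\]
Right multiplication by a symbol from $k$ commutes, up to sign, with restrictions, norms, residues and the $K^M_*$-module structure. So $A$ is a cycle submodule of $K^M_*/p$.

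Since $\bigwedge^jV_{F_0}=0$, the symbols $\{a_{i_1},\dots,a_{i_j}\}$ vanish in $K^M_j(F_0)/p$ by theorem \ref{thm.tools}(\ref{tool.bkg}). Hence $A_0(F_0)=\mathbb Z/p$.

Now let $\alpha\in A_n(F)$ be nonzero. By the same theorem $\omega=d\log\alpha$ is nonzero, and $\omega\wedge\bigwedge^jV_F=0$. Extend a basis of $V_F$ to a basis of $\Omega_F$, and choose a monomial occurring in $\omega$. It involves at most $n$ of the basis vectors of $V_F$. If there were $j$ others, their exterior product with $\omega$ would be nonzero. Thus $\dim V_F<n+j$. This gives $m-\gamma(F/k)<n+m-r+1$, that is, $n+\gamma(F/k)\geq r$.
\end{proof}

\begin{thm}\label{thm.exact}
Let $X$ be quasi-compact and quasi-separated, $U\to Y$ an open immersion in $Sm_X$, and $q\in\mathbb Z$. Then $Y/U$ is $q$-effective if and only if $\dcodim_Y(Y\sm U)\geq q$.
\end{thm}
\begin{proof}
Let $Z=Y\sm U$, which we may assume nonempty, and let $d=\dcodim_YZ$. In view of corollary \ref{cor.sufficient}, we have to show that $Y/U$ is not $(d+1)$-effective. Effectivity passes to base changes and to direct summands, and $\delta$ is computed in the fibres. So we may assume that $X=\Spec k$ and that $Y$ is connected.

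Among the points $z\in Z$ with $\delta(z)=d$, choose one whose codimension $c$ in $Y$ is minimal. By lemma \ref{lem.delta}, $r=\gamma(\kappa(z)/k)$ equals $c-d$. Let $A$ be the cycle module of proposition \ref{prop.module} for $F_0=\kappa(z)$, and put $E=T^c\wedge HA$.

Function fields of smooth $k$-schemes are separable, so \eqref{eq.vanishing} gives $\cA_n=0$ for $n<r$. For $m\geq d+1$ we have $c-m<r$, and therefore
\[
[T^m\wedge W_+,S^i\wedge E]=H^{i+c-m}(W,\cA_{c-m})=0
\]
for all $i$ and all $W\in Sm_k$. Thus $E$ is $(d+1)$-orthogonal.

On the other hand $A_{-1}=0$, so by lemma \ref{lem.spectrum} the group $[Y/U,E]=H^c_Z(Y,\cA_c)$ is the cokernel of
\[
\bigoplus_{y\in Z\cap Y^{(c-1)}}A_1(\kappa(y))\longrightarrow\bigoplus_{y\in Z\cap Y^{(c)}}A_0(\kappa(y)).
\]
Let $y\in Z$ have codimension $c-1$. By the choice of $z$ we have $\delta(y)\geq d+1$, so
\[
\gamma(\kappa(y)/k)=c-1-\delta(y)\leq r-2.
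\]
Hence $A_1(\kappa(y))=0$ by \eqref{eq.vanishing}. The source of the map is therefore zero, while its target contains $A_0(\kappa(z))\neq0$. So $Y/U$ has a nonzero map to a $(d+1)$-orthogonal spectrum.
\end{proof}

\begin{thm}\label{thm.equivalence}
For every quasi-compact quasi-separated $X$ and every $n\in\mathbb Z$, the functor $s_{<n+1}$ induces equivalences
\[
\SH(WB_n)\simeq\SH(DB_n)\simeq\SH^\perp(n+1).
\]
For $n\geq0$, the open immersions inverted in this category are exactly those in $DB_n$. If $X$ is the spectrum of a perfect field, then $DB_r=B_r$ for all $r\geq 0$.
\end{thm}
\begin{proof}
The kernels of the first two localizations are contained in $\Ef^{n+1}$ by corollary \ref{cor.sufficient}. They contain $\Ef^{n+1}$, because $T\wedge W_+$ is the cofibre of a map in $WB_0\subseteq DB_0$. The other assertions follow from theorem \ref{thm.exact} and \eqref{eq.defect}.
\end{proof}

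Over the bases considered in \cite{Pe}, this says that the corresponding left Bousfield localizations have the same weak equivalences. So the identity is a Quillen equivalence between them.

\begin{thm}\label{thm.shift}
Let $X$ be Noetherian, and put
\[
\varepsilon(X)=\sup_{x\in X}\bigl(\dim\cO_{X,x}+e(\kappa(x))\bigr)\in\mathbb N\cup\{\infty\}.
\]
For all integers $q$ and $m$, we have $\Bi^{q+m}\subseteq\Ef^q$ if and only if $m\geq\varepsilon(X)$. In particular, the localizations $\SH(B_n)$ and $\SH^\perp(n+1)$ agree if and only if $X$ is zero-dimensional with perfect residue fields.
\end{thm}
\begin{proof}
By \eqref{eq.defect} we have $\dcodim_YZ\geq\codim_YZ-\varepsilon(X)$. So the inclusion holds for $m\geq\varepsilon(X)$, by corollary \ref{cor.sufficient}.

Conversely, suppose that the inclusion holds for one $q$. After smashing with powers of $T$, it holds for all $q$. Let $x\in X$, let $h=\dim\cO_{X,x}$, and let $r$ be an integer with $0\leq r\leq e(\kappa(x))$. If $r>0$, choose $a_1,\dots,a_r\in\kappa(x)$ with independent differentials. Let $z\in Y=\A^r_X$ be the closed point of the fibre over $x$ defined by $t_i^p=a_i$. For $r=0$ take $Y=X$ and $z=x$. The $dt_i$ form a basis of $\Omega_{\kappa(z)/\kappa(x)}$, so $\delta(z)=0$, whereas $\dim\cO_{Y,z}=h+r$. If $U$ is the complement of the closure of $z$, then
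\[
Y/U\in\Bi^{h+r}\subseteq\Ef^{h+r-m}.
\]
Theorem \ref{thm.exact} gives $h+r-m\leq0$. Hence $m\geq\varepsilon(X)$.
\end{proof}

For example, $\varepsilon(\Spec k)=e(k)$, and $\varepsilon(X)=\dim X$ if $X$ is of finite type over $\mathbb Z$ or over a perfect field.

\begin{cor}\label{cor.unstable}
Let $n\geq0$. For an open immersion $\iota$ in $Sm_X$, the following are equivalent:
\begin{enumerate}
\item $\iota$ belongs to $DB_n$;
\item $\iota$ is inverted in the localization of motivic spaces at $WB_n$ (see \cite{Pe2});
\item the cofibre of $\iota$ is $(n+1)$-effective as a motivic $S^1$-spectrum.
\end{enumerate}
Hence, over a field $k$, the localization of $S^1$-spectra at $B_n$ is the slice truncation $s_{<n+1}$ if and only if $k$ is perfect.
\end{cor}
\begin{proof}
Proposition \ref{prop.saturation} gives (1)$\Rightarrow$(2), and homotopy purity gives (2)$\Rightarrow$(3). For (3)$\Rightarrow$(1), stabilize and apply theorem \ref{thm.exact}. If $k$ is perfect then $B_n=DB_n$. If $a\in k\sm k^p$, the point $(a^{1/p},0,\dots,0)$ of $\A^{n+1}_k$ has codimension $n+1$ and differential codimension $n$.
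\end{proof}

\section{Smooth Projective Schemes}

In this section we show that, over a regular base, the shift of theorem \ref{thm.shift} disappears for objects built from smooth projective schemes. The main step is a nilpotence statement for correspondences, proposition \ref{prop.nilpotent}. The passage from correspondences to complexes is in the spirit of Bondarko and Sosnilo \cite{BS}, who work with the characteristic inverted. The passage to special fibres follows the specialization method of \cite{Voi,CP}.

Let $S$ be the spectrum of a field or of a discrete valuation ring, with generic point $\eta$. Let $\HZ$ be Spitzweck's motivic cohomology spectrum \cite{Sp}, a commutative ring spectrum which is stable under base change. We write $\Hom$ for morphisms of $\HZ$-modules, and $M(W)=\HZ\wedge W_+$. A module is said to lie in $\Ef^q$ or $\Bi^q$ if its underlying spectrum does. We use the following known facts, in which $W$ is smooth.

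\begin{enumerate}
\item[(H1)] Over a field, $H^{2n,n}(W)=CH^n(W)$, compatibly with flat pullbacks and external products, and $H^{2n+i,n}(W)=0$ for $i>0$. The cofibre of $\one\to\HZ$ is $1$-effective (\cite[Thm. 10.5.1]{Le}, \cite[App. B]{BH}).
\item[(H2)] If $g:Y\to S$ is smooth and projective of pure relative dimension $d$, then $g_\sharp\simeq T^d\wedge g_*$ on $\HZ$-modules. So $M(Y)$ is dualizable and
\[
\Hom(M(W),M(Y)[i])=H^{2d+i,d}(W\times_SY),
\]
compatibly with base change and with products.
\item[(H3)] If $\nu:s\to S$ is the closed point of a discrete valuation ring, then $\nu^!\HZ\simeq T^{-1}\wedge\HZ$ as modules. See \cite[\S7.1]{Sp} and \cite[Prop. A.3]{FS} in mixed characteristic, and \cite[\S1.3]{De2} in equal characteristic.
\end{enumerate}

In the situation of (H3) there is an exact sequence
\[
H^{a-2,n-1}(W_s)\to H^{a,n}(W)\to H^{a,n}(W_\eta)\to H^{a-1,n-1}(W_s).
\]
The first map followed by restriction to $W_s$ is induced by a module map $T^{-1}\wedge\HZ\to\HZ$ over $s$, that is, by an element of $CH^1(s)=0$. Together with (H1) this gives:
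\begin{enumerate}
\item[(H4)] For $W\in Sm_S$ we have $H^{2n+i,n}(W)=0$ if $i>0$. The map $H^{2n,n}(W)\to CH^n(W_\eta)$ is surjective, and a class in its kernel vanishes on every fibre.
\end{enumerate}

Let $Y$ be smooth and projective of pure dimension $d$ over a field $k$. We regard a $d$-cycle on $Y\times Y$ as an endomorphism of $M(Y)$, the first factor being the source.

\begin{lem}\label{lem.support}
Let $\Gamma$ be such a cycle and $W\subseteq Y$ a closed subset. Put $W_\Gamma=pr_1(|\Gamma|\cap(Y\times W))$. Then the restriction of $\Gamma$ to $M(Y\sm W_\Gamma)$ factors through $M(Y\sm W)$.
\end{lem}
\begin{proof}
Let $\nu:W\to Y$ be the inclusion. By localization, the map $M(Y)\to M(Y)/M(Y\sm W)$ is obtained by applying $g_\sharp\simeq T^d\wedge g_*$ to $\HZ_Y\to\nu_*\HZ_W$. So the composite $M(Y\sm W_\Gamma)\to M(Y)/M(Y\sm W)$ is the pullback of the class of $\Gamma$ to $H^{2d,d}((Y\sm W_\Gamma)\times W)$. This pullback factors through the open complement of $|\Gamma|$, where the class is zero.
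\end{proof}

\begin{lem}\label{lem.inseparable}
Assume that $k$ has characteristic $p>0$. Let $\rho$ be a $d$-cycle on $Y\times Y$ none of whose components is geometrically reduced. There is an integer $m\geq1$ such that every product in $\End(M(Y))$ with at least $m$ factors equal to $\rho$ is divisible by $p$.
\end{lem}
\begin{proof}
Choose a finite-dimensional subspace $\Lambda\subseteq\Omega_k$ such that $\Upsilon_{F/k}\subseteq F\otimes\Lambda$ for the function field $F$ of each component of $\rho$. Let $m>\dim\Lambda$. Take components $V_1,\dots,V_m$ of $\rho$, with repetitions allowed, and let $F_i=k(V_i)$. Let $R$ be the local ring at a generic point of $V_1\times\dots\times V_m$.

The multiplicities of $V_i$ over $\bar k$ are powers of $p$, hence so are those of the product over $\bar k$. The length of $R$ divides one of them, so it is a power of $p$. Suppose that it is $1$, so that $R$ is a field. Both $\dim\Omega_{-/k}$ and the transcendence degree are additive in the factors, so \eqref{eq.cartier} gives
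\[
\gamma(R/k)=\sum_i\gamma(F_i/k)\geq m.
\]
But $\Omega_R$ is the amalgamated sum of the $R\otimes\Omega_{F_i}$ over $R\otimes\Omega_k$. Hence $\Upsilon_{R/k}=\sum_iR\otimes\Upsilon_{F_i/k}\subseteq R\otimes\Lambda$, a contradiction.

It follows that the external power $\rho^{\times m}$ is divisible by $p$, and hence so is $\rho^{\otimes m}\in\End(M(Y)^{\otimes m})$. We conclude as in \cite{Vo}. By duality, a product $\sigma_0\rho\sigma_1\cdots\rho\sigma_m$ is obtained from $\rho^{\otimes m}$ by tensoring with the $\sigma_i$ and applying evaluation maps, and this operation is additive.
\end{proof}

\begin{prop}\label{prop.nilpotent}
Let $D\subseteq Y$ be closed of codimension at least $q$, and let $U=Y\sm D$. If $\pi\in\End(M(Y))$ vanishes on $M(U)$, then $s_{<q}(\pi)$ is nilpotent.
\end{prop}
\begin{proof}
Let $u:M(Y)\to E=s_{<q}M(Y)$ be the canonical map. We must show that $u\pi^n=0$ for some $n$. The map $\pi$ factors through $\HZ\wedge Y/U$, which is $q$-effective if $k$ is perfect or $q\leq0$. So assume that $k$ has characteristic $p>0$ and $q\geq1$.

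\emph{Step 1: $p^Nu\pi=0$ for some $N$.} Over the perfect closure, $Y/U$ becomes $q$-effective. A smooth scheme over the perfect closure is locally \'etale over an affine space, and so locally comes from a smooth $k$-scheme. Hence the equivalence in theorem \ref{thm.tools}(\ref{tool.ek}) matches the $q$-effective objects, and $s_{<q}(Y/U)[1/p]=0$. As $Y/U$ is compact, $p^N$ times its identity factors through a $q$-effective spectrum for some $N$. The same then holds for $\HZ\wedge Y/U$.

\emph{Step 2: a filtration.} The group $G=[M(Y),E]$ is a right $\End(M(Y))$-module. Let $G^i$ be the subgroup of maps which vanish on $M(Y\sm W)$ for some closed $W$ of dimension at most $d-i$. Then $G^0=G$ and $G^{d+1}=0$. Let $V\subseteq Y\times Y$ be an integral closed subscheme of dimension $d$. We claim:
\begin{enumerate}
\item[(a)] $G^i\cdot[V]\subseteq G^i$;
\item[(b)] $G^i\cdot[V]\subseteq G^{i+1}$ if $V$ is geometrically reduced and lies in $D\times Y$.
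\end{enumerate}
In case (b) the variety $D_V=pr_1(V)$ is geometrically reduced, as its function field lies in $k(V)$. Its non-smooth locus $B$ is then a proper closed subset. In case (a) put $B=\emptyset$. In both cases $V'=V\cap(B\times Y)$ has dimension at most $d-1$.

Let $\alpha\in G^i$ vanish on $M(Y\sm W)$, with $\dim W\leq d-i$. Following an idea of Schreieder \cite{Sc}, we move the diagonal. Consider
\[
h:V\times W\to Y\times Y,\qquad((y_1,y_2),w)\mapsto(y_2,w).
\]
By Chow's moving lemma (\cite{Rb}, \cite[Thm. 2.1]{Sc}), the identity of $M(Y)$ is represented by a cycle $\Delta'$ such that $I=h^{-1}(|\Delta'|)$ has codimension at least $d$ in every component of $V\times W$ and of $V'\times W$. Thus
\[
\dim I\leq d-i,\qquad\dim\bigl(I\cap(V'\times W)\bigr)\leq d-i-1.
\]
Let $W'\subseteq Y$ be the image of $I$ under the coordinate $y_1$. Then $\dim W'\leq d-i$ and $\dim(W'\cap B)\leq d-i-1$. Two applications of lemma \ref{lem.support} show that $\alpha[V]=\alpha[\Delta'][V]$ vanishes on $M(Y\sm W')$. This proves (a).

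In case (b), the complement of the open immersion $Y\sm W'\to Y\sm(W'\cap B)$ lies in $D_V\sm B$, which is smooth of codimension at least $q$. By lemma \ref{lem.delta} and corollary \ref{cor.sufficient}, this immersion induces an isomorphism on $[M(-),E]$. So $\alpha[V]$ vanishes on $M(Y\sm(W'\cap B))$, which proves (b).

\emph{Step 3.} By the localization sequence for Chow groups, $\pi$ is represented by a cycle on $D\times Y$. Write it as $\lambda+\rho$, where $\lambda$ collects the geometrically reduced components. Let $m$ be given by lemma \ref{lem.inseparable}, and expand $\pi^{d+mN}$ as a sum of words in $\lambda$ and $\rho$. A word with at least $d+1$ letters $\lambda$ annihilates $G$, by (a) and (b). Any other word has at least $mN$ letters $\rho$, so it is divisible by $p^N$ and annihilates $u\pi$. Therefore $u\pi^{d+mN+1}=0$.
\end{proof}

The next lemma produces correspondences to which proposition \ref{prop.nilpotent} applies.

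\begin{lem}\label{lem.coniveau}
Let $k$ be an infinite field and $K\in\Bi^q(k)$. Assume that
\begin{equation}\label{eq.connective}
[T^m\wedge W/V,S^i\wedge K]=0
\end{equation}
for all $i>0$, all $m\in\mathbb Z$ and all open immersions $V\to W$ in $Sm_k$. Then every map $Y_+\to K$ with $Y\in Sm_k$ vanishes on the complement of a closed subset of codimension at least $q$.
\end{lem}
\begin{proof}
For $E\in\SH(k)$ and a point $z$ of codimension $c$ on a smooth $k$-scheme $W$, put
\[
E^{i,m}(z)=\colim_{V\ni z}\,[T^m\wedge V/(V\sm\overline{\{z\}}),S^i\wedge E],
\]
where $V$ runs over the open neighbourhoods of $z$. Suppose that this group is zero and that $z$ is a generic point of a closed set $Z$. Then every element of $[T^m\wedge W/(W\sm Z),S^i\wedge E]$ lifts to a class with support in a closed subset of $Z$ not containing $z$. We use this twice, together with Noetherian induction.

Let $\pi_t(E)_{-m}$ be the Nisnevich sheaf associated with $V\mapsto[S^t\wedge\Gm^{\wedge m}\wedge V_+,E]$. It is strictly $\A^1$-invariant. The truncations for the homotopy $t$-structure truncate these sheaves in the index $t$, over any field \cite[Thm. 2.3 and \S2.2]{Ho}.

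For a strictly $\A^1$-invariant sheaf $\mathcal F$ we have $H^{c+t}_z(W,\mathcal F)=0$ if $t\neq0$. Indeed, by the Bloch--Ogus--Gabber theorem \cite[\S5]{CHK}, the Cousin complex with terms $\bigoplus_{y\in W^{(a)}}H^{a+t}_y(W,\mathcal F)$ is exact in positive degrees on the local rings of $W$. Its term of degree zero vanishes for $t\neq0$, so all its terms vanish, by induction on $a$. The descent spectral sequence therefore gives
\begin{equation}\label{eq.stalk}
E^{i,m}(z)=H^c_z\bigl(W,\pi_{m+c-i}(E)_{-m}\bigr).
\end{equation}

Now take $E=\tau_{<q}K$, and suppose that $m+c\geq q$. If $m+c-i\geq q$, then $E^{i,m}(z)=0$ by \eqref{eq.stalk}. Otherwise $i>0$, and $E^{i,m}(z)=K^{i,m}(z)=0$ by \eqref{eq.stalk} and \eqref{eq.connective}. Hence $E$ is right orthogonal to all shifts of the generators of $\Bi^q$. So the map $K\to\tau_{<q}K$ is zero, and $\pi_t(K)_*=0$ for $t<q$. By \eqref{eq.stalk}, $K^{0,0}(z)=0$ at every point $z$ of codimension less than $q$. The lemma follows.
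\end{proof}

\begin{prop}\label{prop.modules}
Let $S$ be the spectrum of a field or of a discrete valuation ring. Let $\cP$ be the thick subcategory of $\HZ$-modules generated by the $M(Y)$ with $Y$ smooth and projective over $S$. If $K\in\cP$ and $K_\eta\in\Bi^q(\eta)$, then $K_x$ is $q$-effective for every $x\in S$.
\end{prop}
\begin{proof}
For a finite field this follows from theorem \ref{thm.shift}, so assume that $\kappa(\eta)$ is infinite. Let $\cP_{\geq a}$ be the closure of the $M(Y)[i]$, $i\geq a$, under extensions and retracts. By (H2) and (H4), $\Hom(M(Y),M(Y')[i])=0$ for $i>0$. Hence $\cP$ has a bounded weight structure whose heart consists of the retracts of the $M(Y)$ \cite[Thm. 4.3.2, Prop. 5.2.2]{Bo}. We need the following consequences.
\begin{itemize}
\item Each $K\in\cP$ lies in some $\cP_{\geq a}$, and $\Hom(K,\cP_{\geq b})=0$ for $b\gg0$.
\item Each $K\in\cP_{\geq0}$ receives a map from some $M(Y)$ with fibre in $\cP_{\geq0}$.
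\end{itemize}
In the second statement we may take $Y$ of pure relative dimension, after multiplying its components by projective spaces. Moreover, $K_\eta$ satisfies \eqref{eq.connective} for every $K\in\cP_{\geq0}$. For $K=M(Y)$ this follows from (H1), (H2) and the surjectivity of restriction to open subsets on Chow groups; the general case follows from this one.

We may assume $K\in\cP_{\geq0}$. Choose fibre sequences
\[
K_1\to M(Y)\xrightarrow{\ \phi\ }K,\qquad K_2\to M(Y_1)\to K_1
\]
with $K_1,K_2\in\cP_{\geq0}$. By lemma \ref{lem.coniveau}, there is an open $U\subseteq Y_\eta$, with complement $D$ of codimension at least $q$, such that $\phi_\eta$ vanishes on $M(U)$. So the map $j:M(U)\to M(Y_\eta)$ lifts to $K_{1,\eta}$. It lifts further to $M(Y_{1,\eta})$, since $\Hom(M(U),K_{2,\eta}[1])=0$. This lift is a Chow class on $U\times Y_{1,\eta}$. By (H4) it extends to a map $M(Y)\to M(Y_1)$ over $S$. The composite
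\[
\theta:M(Y)\to M(Y_1)\to K_1\to M(Y)
\]
then satisfies $\phi\theta=0$ and $\theta_\eta j=j$.

Let $\bar D$ be the closure of $D$ in $Y$. It is flat and proper over $S$, so it has codimension at least $q$ in each fibre. The restriction of $1-\theta$ to $M(Y\sm\bar D)$ vanishes on the generic fibre, and hence on every fibre by (H4). By proposition \ref{prop.nilpotent}, $s_{<q}(\theta_x)$ is invertible for each $x\in S$. Thus the cofibre $C$ of $\theta$ has $q$-effective fibres $C_x$.

Since $\phi\theta=0$, the map $\phi$ factors through $C$. Let $K'$ be the cofibre of $C\to K$. The octahedral axiom gives a distinguished triangle
\[
K_1[1]\to K'\to M(Y)[2]\to K_1[2],
\]
so $K'\in\cP_{\geq1}$. The map $K\to K'$ is an $s_{<q}$-equivalence on each fibre, and $K'_\eta\in\Bi^q(\eta)$. Repeating the construction, we obtain for every $b\geq1$ a map $K\to K^{(b)}$ with $K^{(b)}\in\cP_{\geq b}$ which is an $s_{<q}$-equivalence on each fibre. For large $b$ this map is zero. Hence $s_{<q}(K_x)=0$.
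\end{proof}

\begin{thm}\label{thm.projective}
Let $X$ be a regular Noetherian scheme of finite dimension. Let $K$ belong to the thick subcategory of $\SH(X)$ generated by the $T^m\wedge Y_+$, with $m\in\mathbb Z$ and $Y$ smooth and projective over $X$. For every $q\in\mathbb Z$, the following are equivalent:
\begin{enumerate}
\item $K$ is $q$-effective;
\item $K\in\Bi^q(X)$;
\item $K_\eta\in\Bi^q(\eta)$ for every generic point $\eta$ of $X$.
\end{enumerate}
In particular, a map between two such spectra is inverted in $\SH(B_n)$ if and only if it is inverted by $s_{<n+1}$.
\end{thm}
\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) hold for all spectra, as one checks on generators. Assume (3). Since $T\wedge Y_+$ is a retract of $(\mathbb P^1\times Y)_+$, we may twist $K$ and assume that it lies in the thick subcategory generated by the $Y_+$.

Let $x\in X$. A regular system of parameters of $\cO_{X,x}$ gives a chain of specializations $x_0,\dots,x_h=x$ with $x_0$ generic. It also gives discrete valuation rings over $X$ with fraction field $\kappa(x_i)$ and residue field $\kappa(x_{i+1})$. As $\HZ$ is effective, $\HZ\wedge K_{x_0}$ lies in $\Bi^q$. Apply proposition \ref{prop.modules} to $\kappa(x_0)$, and then to these rings in turn. It shows that $\HZ\wedge K_x$ is $q$-effective.

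The spectrum $K_x$ is $0$-effective. If it is $m$-effective with $m<q$, then $(\HZ/\one)\wedge K_x$ is $(m+1)$-effective by (H1). So is $\HZ\wedge K_x$, and hence so is $K_x$. By induction $K_x$ is $q$-effective. Theorem \ref{thm.tools}(\ref{tool.bh}) now gives (1).
\end{proof}

\begin{rmk}
Regularity cannot be omitted. Let $X=\Spec\mathbb R[v,w]/(v^2+w^2)$, with singular point $o$. Let $Q$ be the real conic without real points, and let $K$ be the fibre of $(Q\times X)_+\to\one$. The conic splits over $X\sm o$, so $K\wedge(X\sm o)_+$ is $1$-effective. Also $K\wedge X/(X\sm o)\in\Bi^1$. Hence $K\in\Bi^1$. Now let $A\subseteq K^M_*/2$ be the annihilator of $\{-1,-1\}$, a cycle module over $\mathbb R$. Then $HA$ is $1$-orthogonal, $[\one,HA]=0$ and $[Q_+,HA]=\mathbb Z/2$. So $K_o$ is not $1$-effective, and neither is $K$.

We do not know whether theorem \ref{thm.projective} holds for all dualizable spectra over a regular base.
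\end{rmk}

\section{Some Computations}

We end with applications to the slices of projective varieties and of Thom spaces, and with an example over fields of infinite degree of imperfection.

\begin{thm}\label{thm.invariance}
Let $Y$ and $Y'$ be smooth projective varieties over an arbitrary field. Suppose that they have a common open subscheme $U$ whose complement has codimension at least $q\geq1$ in each. Then $s_{<q}M(Y)\simeq s_{<q}M(Y')$. In particular, if $Y$ and $Y'$ are birational, then $s_0(Y_+)\simeq s_0(Y'_+)$.
\end{thm}
\begin{proof}
The map $M(U)\to M(Y')$ is a Chow class on $U\times Y'$, so it extends to a map $\Gamma:M(Y)\to M(Y')$. The two maps out of $M(U)$ have cofibres in $\Bi^q$, hence so does $\Gamma$. By proposition \ref{prop.modules}, $s_{<q}(\Gamma)$ is an isomorphism. Finally, $s_0(Y_+)=s_{<1}M(Y)$ by (H1).
\end{proof}

Here $s_0(U_+)\to s_0(Y_+)$ need not be an isomorphism. For $a\in k\sm k^p$, the birational self-map $(v,w)\mapsto(v,(v^p-a)w)$ of $\mathbb P^2_k$ contracts a curve of differential codimension zero.

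The next result extends \cite[Thm. 4.4, Cor. 4.5]{Pe}, where the range is $j\leq n$.

\begin{cor}
Let $U\to Y$ belong to $DB_n$, and let $V$ be a vector bundle of rank $r$ on $Y$ which is trivial over $U$. Then $s_j(Th(V))\simeq T^r\wedge s_{j-r}(Y_+)$ for all $j\leq n+r$.
\end{cor}
\begin{proof}
Embed $Z=Y\sm U$ in $V$ by the zero section. Then $\dcodim_VZ\geq n+r+1$, and $V/(V\sm Z)$ is the cofibre of $T^r\wedge U_+\simeq Th(V|_U)\to Th(V)$. By corollary \ref{cor.sufficient}, both this map and $T^r\wedge U_+\to T^r\wedge Y_+$ are inverted by $s_j$ for $j\leq n+r$.
\end{proof}

\begin{thm}
For a field $k$, we have $\bigcap_q\Bi^q=\bigcap_q\Ef^q$ if and only if $e(k)$ is finite. If $e(k)$ is infinite, there is an effective spectrum $K$ with $s_0(K)\neq0$ which is zero in $\SH(B_n)$ for every $n$.
\end{thm}
\begin{proof}
If $e(k)$ is finite, apply theorem \ref{thm.shift}. Otherwise choose $a_1,a_2,\dots\in k$ with independent differentials. Let $C_i=\A^1\sm\{t_i^p=a_i\}$, pointed at $0$, and put $K_r=C_1\wedge\dots\wedge C_r$. The points $1\in C_i(k)$ give maps $\one=K_0\to K_1\to\cdots$. Let $K$ be their colimit. Since $S^1\wedge C_i\simeq\A^1/C_i$, we have $S^r\wedge K_r\simeq\A^r/(\A^r\sm z)$ for a closed point $z$. So $K_r\in\Bi^r$, and $K$ lies in every $\Bi^q$.

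Fix $r\geq1$, and let $A\subseteq K^M_*/p$ be the common annihilator of $\{a_1\},\dots,\{a_r\}$. This is the cycle module of proposition \ref{prop.module} for $F_0=\kappa(z)$, so $E=\Gm^{\wedge r}\wedge HA$ is $1$-orthogonal. The Steinberg relation gives $\{1-t_i^p/a_i,a_i\}=0$ modulo $p$. Hence the symbol of units
\[
\{1-t_1^p/a_1,\dots,1-t_r^p/a_r\}
\]
is a section of $\cA_r$ on $C_1\times\dots\times C_r$. It vanishes wherever some $t_i=0$, so it defines a map $K_r\to E$. The composite $\one\to K_r\to E$ is $\{1-1/a_1,\dots,1-1/a_r\}$, whose logarithmic differential is a nonzero multiple of $da_1\wedge\dots\wedge da_r$. Thus $\one\to s_{<1}K_r$ is nonzero for every $r$. As $\one$ is compact and $s_{<1}$ commutes with colimits, $s_0K=s_{<1}K\neq0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} T. Bachmann and E. Elmanto, \emph{Voevodsky's slice conjectures via Hilbert schemes}, arXiv:1912.01595.

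\bibitem{BH} T. Bachmann and M. Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque 425 (2021).

\bibitem{BK} S. Bloch and K. Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES 63 (1986).

\bibitem{Bo} M. Bondarko, \emph{Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory 6 (2010).

\bibitem{BD} M. Bondarko and F. D\'eglise, \emph{Dimensional homotopy $t$-structures in motivic homotopy theory}, Adv. Math. 311 (2017).

\bibitem{BS} M. Bondarko and V. Sosnilo, \emph{On Chow-weight homology of geometric motives}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem{CHK} J.-L. Colliot-Th\'el\`ene, R. Hoobler and B. Kahn, \emph{The Bloch--Ogus--Gabber theorem}, Fields Inst. Commun. 16 (1997).

\bibitem{CP} J.-L. Colliot-Th\'el\`ene and A. Pirutka, \emph{Hypersurfaces quartiques de dimension 3: non-rationalit\'e stable}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).

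\bibitem{De} F. D\'eglise, \emph{Modules homotopiques}, Amer. J. Math. 133 (2011).

\bibitem{De2} F. D\'eglise, \emph{Orientation theory in arithmetic geometry}, arXiv:1111.4203.

\bibitem{EK} E. Elmanto and A. Khan, \emph{Perfection in motivic homotopy theory}, Proc. Lond. Math. Soc. 120 (2020).

\bibitem{FS} M. Frankland and M. Spitzweck, \emph{Towards the dual motivic Steenrod algebra in positive characteristic}, arXiv:1711.05230.

\bibitem{Ho} M. Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. Reine Angew. Math. 702 (2015).

\bibitem{KS} B. Kahn and R. Sujatha, \emph{Birational motives, II: Triangulated birational motives}, arXiv:1506.08385.

\bibitem{Le} M. Levine, \emph{The homotopy coniveau tower}, J. Topol. 1 (2008).

\bibitem{Ma} D. Maity, \emph{Connectivity of the slice filtration}, arXiv:2609.34535.

\bibitem{Ma2} D. Maity, \emph{Schematic functorialities of birational motivic homotopy categories}, arXiv:2608.04793.

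\bibitem{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{MV} F. Morel and V. Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999).

\bibitem{Pe} P. Pelaez, \emph{Birational motivic homotopy theories and the slice filtration}, arXiv:1112.2358.

\bibitem{Pe2} P. Pelaez, \emph{The unstable slice filtration}, arXiv:1201.3657.

\bibitem{Rb} J. Roberts, \emph{Chow's moving lemma}, in: Algebraic geometry, Oslo 1970, Wolters-Noordhoff, 1972.

\bibitem{Rg} Z. Rosengarten, \emph{Rigidity and unirational groups}, preprint, 2023.

\bibitem{Ro} M. Rost, \emph{Chow groups with coefficients}, Doc. Math. 1 (1996).

\bibitem{Sc} S. Schreieder, \emph{A moving lemma for cohomology with support}, arXiv:2207.08297.

\bibitem{Sp} M. Spitzweck, \emph{A commutative $\mathbb P^1$-spectrum representing motivic cohomology over Dedekind domains}, M\'em. Soc. Math. Fr. 157 (2018).

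\bibitem{Vo} V. Voevodsky, \emph{A nilpotence theorem for cycles algebraically equivalent to zero}, Int. Math. Res. Not. (1995).

\bibitem{Voi} C. Voisin, \emph{Unirational threefolds with no universal codimension 2 cycle}, Invent. Math. 201 (2015).

\end{thebibliography}

\end{document}
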